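\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bL}{\mathbb{L}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
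\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\begin{document}
\title{Ambidextrous objects and link invariants in finite ribbon categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An object of dimension zero in a ribbon category can be used to define a link invariant by cutting one strand, provided the result does not depend on the component which is cut. This is usually guaranteed by assuming that the object is ambidextrous. We prove that in a finite ribbon category over an algebraically closed field of characteristic zero no assumption is needed: every indecomposable object defines a link invariant. More precisely, an indecomposable object $J$ is ambidextrous, and so generates an ideal with a modified trace, as soon as a single link with two components colored by $J$ has nonzero value. The modified dimension is then additive on the block of $J$ and satisfies a Benson--Carlson theorem there. In any ribbon category of moderate growth we show that the values of such an object come from simple projective objects in a unimodular tensor category with at most four simple transparent objects.
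\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Reshetikhin--Turaev invariant of a link vanishes when one of its components is colored by a simple object of dimension zero. A familiar remedy is to cut that component open and record the scalar by which the resulting tangle acts. The Alexander polynomial, the Kashaev invariants and the Links--Gould polynomial all arise in this way. For a link with several components, however, the scalar may a priori depend on which one is cut.

Geer, Patureau-Mirand and Turaev \cite{GPT} isolated a condition on the color, called ambidexterity, which rules this out. Geer, Kujawa and Patureau-Mirand \cite{GKP1} showed that an ambidextrous object $J$ determines a modified trace on the ideal $\ideal_J$ which it generates. They also gave examples of objects which are not ambidextrous, and asked which objects are \cite[\S1.7]{GKP1}. Outside the ideal of projective objects, ambidexterity has mostly been established one family at a time. The purpose of this paper is to show that, in a finite ribbon category in characteristic zero, it holds automatically whenever there is a nonzero scalar to worry about.

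\subsection{}
Throughout, $k$ is an algebraically closed field of characteristic zero. Let $\cat$ be a ribbon category over $k$ with finite dimensional morphism spaces, and let $J$ be an indecomposable object. We write $\langle f\rangle$ for the unique eigenvalue of $f\in\End_\cat(J)$. Let $L$ be a framed oriented link in $S^3$ colored by objects of $\cat$, and let $K$ be a component colored by $J$. Cutting $K$ gives an endomorphism $T_{L,K}$ of $J$, and we set
\[
v(L,K)=\langle T_{L,K}\rangle .
\]

\begin{definition}
The object $J$ is \emph{linked} if $v(L,K)\neq 0$ for some colored link $L$ which has two distinct components $K$ and $K'$ colored by $J$. The colors of the remaining components are arbitrary.
\end{definition}

Our main result concerns finite ribbon categories, such as the category of modules over any finite dimensional ribbon Hopf algebra. We do not assume that the category is unimodular or that its braiding is nondegenerate.

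\begin{theorem}\label{T:main}
Let $\cat$ be a finite ribbon category over $k$ and let $J$ be an indecomposable object.
\begin{enumerate}
\item If $J$ is linked, then $J$ is ambidextrous. Hence there is a unique trace $\mt$ on $\ideal_J$ with $\mt_J=\langle\;\rangle$.
\item In all cases, $v(L,K)=v(L,K')$ for every colored link $L$ and any two components $K,K'$ colored by $J$. Thus every indecomposable object of $\cat$ defines an invariant of framed oriented links.
\end{enumerate}
\end{theorem}

Ambidexterity is a condition on all of $\End_\cat(J\otimes J)$, and the theorem deduces it from the nonvanishing of one number. For example, write $S'(V,J)$ for the value of the Hopf link whose closed component is colored by $V$ and whose cut component is colored by $J$. Applying the theorem to the Hopf link and to a chain of three circles gives the following.

\begin{corollary}\label{C:hopf}
Let $J$ and $V$ be simple objects of a finite ribbon category over $k$. If $S'(J,J)\neq0$, then $J$ is ambidextrous. If $S'(V,J)S'(J,V)\neq 0$, then $J$ and $V$ are both ambidextrous.
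\end{corollary}

Under the second hypothesis it was known that $V$ is ambidextrous if $J$ is \cite{GPT}. Note that some hypothesis is needed in Theorem~\ref{T:main}(1). The indecomposable projective modules over Sweedler's Hopf algebra are not ambidextrous.

\subsection{}
A linked object controls its whole block. Let $\md_J(Y)=\mt_Y(\Id_Y)$ be the modified dimension given by Theorem~\ref{T:main}.

\begin{theorem}\label{T:block}
Let $J$ be a linked object of a finite ribbon category over $k$, and let $\cB$ be its block.
\begin{enumerate}
\item We have $\cB\subseteq\ideal_J$, and $\md_J$ is additive on short exact sequences in $\cB$.
\item For an indecomposable object $Y$ of $\cB$ the following are equivalent: $\md_J(Y)\neq0$; $\ideal_Y=\ideal_J$; $Y$ is linked.
\end{enumerate}
In particular, $\ideal_J$ is generated by a simple ambidextrous object of $\cB$.
\end{theorem}

For $J=\unit$, the first equivalence in (2) is the form which the theorem of Benson and Carlson \cite{BC} takes in this setting. For objects $Y$ with $\End_\cat(Y)=k$ it is \cite[Lemma 4.2.2]{GKP1}.

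\subsection{}
Much of the proof uses only that $\cat$ has \emph{moderate growth}, meaning that $\dim\End_\cat(X^{\otimes n})$ grows at most exponentially in $n$ for every $X$. This holds for the finite dimensional modules over any ribbon Hopf algebra or superalgebra. In this generality we obtain a structure theorem.

\begin{theorem}\label{T:structure}
Let $J$ be a linked object in a ribbon category $\cat$ of moderate growth over $k$. There are a ribbon tensor category $\cM$ with enough projectives and a ribbon functor $\Psi:\cat\to\cM$ with the following properties.
\begin{enumerate}
\item The transparent objects of $\cM$ form a semisimple category with at most four simple objects, all invertible.
\item The category $\cM$ is unimodular, and $\Psi(J)$ is a nonzero direct sum of simple projective ambidextrous objects.
\item If $\cat$ is finite, then $\cM$ is finite.
\end{enumerate}
\end{theorem}

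Thus the numbers $v(L,K)$ are always computed by the modified trace on an ideal of projective objects; see \eqref{E:value}. If $\cat$ is finite and $\unit$ is the only simple transparent object of $\cM$, then $\cM$ is modular by \cite{Sh1}, and these numbers are part of the topological field theory of \cite{DGGPR}.

\subsection{}
Let us describe the earlier work. A simple object $J$ is ambidextrous exactly when evaluation and coevaluation involve the same summand of $J\otimes J^*$ \cite{GKP2}. Traces on the projective ideal are well understood \cite{GR,BBG,GKP3}. For other ideals, traces were constructed by Serganova \cite{Se} and Kujawa \cite{Ku} for Lie superalgebras, and by Heidersdorf and Wenzl \cite{HW} for tilting modules. These constructions use special features of the category, namely Duflo--Serganova functors or a deformation.

The closest precedents for Theorem~\ref{T:structure} are the abelian envelopes attached by Coulembier, Etingof and Ostrik \cite{CEO} to distinguished nilpotent orbits, and the modular category which Ostrik and Utiralova \cite{OU} obtain from one of them. The use of subquotient categories was proposed in \cite[\S1.7]{GKP1}.

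Three of our tools are adapted from elsewhere. The count of braids in Lemma~\ref{L:split} follows an idea of Etingof and Penneys \cite{EP}. The construction of an abelian envelope from a splitting object is due to Benson, Etingof and Ostrik \cite{BEO} and Coulembier \cite{Co}; see also \cite{FLP}. Section~\ref{SS:deeq} is a version of the modularization of Brugui\`eres \cite{Br} and M\"uger \cite{Mu}.

\subsection{}
The proof of Theorem~\ref{T:main} has three steps. In Section~\ref{S:cell} we attach to $J$ an abelian tensor category $\cA$ in which $J$ becomes projective. In Section~\ref{S:transparent} we show that if $J$ is linked, then it becomes simple and the transparent objects of $\cA$ are semisimple. In Section~\ref{S:integrals} we start instead from the Drinfeld center of $\cat$ and prove that $\cA$ is unimodular. The obstruction to unimodularity turns out to be the top exterior power of a symplectic vector space, and is therefore trivial. The theorems are deduced in Section~\ref{S:proofs}.

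\subsection{}
Several questions are left open. We do not know whether Theorem~\ref{T:main} holds for all ribbon categories of moderate growth, or in positive characteristic. Nor do we know whether every simple object of a finite modular category in characteristic zero is linked. By Theorem~\ref{T:block}, a positive answer to the last question would give an analogue of the generalized Kac--Wakimoto conjecture of \cite{GKP1} for all such categories.

\section{Ribbon categories, traces and cut links}

In this section we fix our conventions and recall the facts about traces which we need. Our general reference is \cite{EGNO}.

\subsection{Categories}
All monoidal categories are essentially small, $k$-linear, additive, idempotent complete, rigid and braided, with finite dimensional morphism spaces and $\End(\unit)=k$. We write $c_{X,Y}$ for the braiding, and $b_X:\unit\to X\otimes X^*$ and $d_X:X^*\otimes X\to\unit$ for the duality morphisms. A \emph{tensor category} is such a category which is abelian, with objects of finite length. It is \emph{finite} if it has enough projectives and finitely many simple objects. A \emph{finite ribbon category} is a finite tensor category which is ribbon. Finite tensor categories have moderate growth.

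In a tensor category the tensor product is exact, the projective objects form an ideal, and projectives are injective. A tensor category with enough projectives is \emph{unimodular} if the injective hull of $\unit$ is also its projective cover.

A category is \emph{balanced} if it is equipped with a natural automorphism $\theta$ such that $\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$. This is equivalent to a pivotal structure, so that tangle diagrams can be evaluated. It is \emph{ribbon} if moreover $\theta_{X^*}=\theta_X^*$. An object $E$ is \emph{transparent} if $c_{X,E}c_{E,X}=\Id$ for all $X$.

The \emph{ideal} $\ideal_J$ is the full subcategory of retracts of the objects $J\otimes X$. By a \emph{tensor ideal} we always mean an ideal of morphisms, that is, a family of subspaces of the morphism spaces which is closed under composition and tensor product with arbitrary morphisms. Because of the braiding, it is enough to check tensor products on one side. A morphism $f$ is \emph{split} if $fgf=f$ for some $g$.

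\subsection{Traces}\label{SS:traces}
Let $\tr_L$ and $\tr_R$ be the left and right partial traces. A \emph{trace} on $\ideal_J$ is a family of linear maps $\mt_V:\End(V)\to k$, for $V\in\ideal_J$, such that
\[
\mt_V(gf)=\mt_U(fg)\qquad\text{and}\qquad \mt_{V\otimes X}(f)=\mt_V(\tr_R f).
\]
If $\alpha:V\to J\otimes X$ and $\beta:J\otimes X\to V$ satisfy $\beta\alpha=\Id_V$, then
\begin{equation}\label{E:determined}
\mt_V(f)=\mt_J(\tr_R(\alpha f\beta)).
\end{equation}
So a trace on $\ideal_J$ is determined by $\mt_J$.

In a ribbon category a trace also satisfies $\mt_{X\otimes V}(f)=\mt_V(\tr_Lf)$, as one sees by conjugating $f$ by the braiding. An indecomposable object $J$ of a ribbon category is \emph{ambidextrous} if $\langle\tr_Lh\rangle=\langle\tr_Rh\rangle$ for all $h\in\End(J\otimes J)$. By \cite[Theorems 3.3.1 and 3.3.2]{GKP1}, this holds if and only if there is a trace on $\ideal_J$ with $\mt_J=\langle\;\rangle$. We also use the following theorem.

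\begin{theorem}[\cite{GKP3}]\label{T:GKP}
The ideal of projective objects in a unimodular pivotal tensor category with enough projectives admits a nonzero trace.
\end{theorem}

\subsection{Cutting two components}\label{SS:cut}
The $(1,1)$-tangle obtained by cutting a link in $S^3$ depends, up to isotopy, only on the component which is cut. Hence $v(L,K)$ is well defined.

Suppose that $K\neq K'$ are both colored by $J$. Cut both of them, and fix a diagram of the resulting tangle in which $K$ is the left strand and $K'$ is the right strand. Recoloring these two strands by $X$ and $Y$ gives endomorphisms $h_{X,Y}$ of $X\otimes Y$ which are natural in $X$ and $Y$. We have
\begin{equation}\label{E:two}
v(L,K)=\langle\tr_Rh_{J,J}\rangle,\qquad v(L,K')=\langle\tr_Lh_{J,J}\rangle .
\end{equation}
Set $z_X=\tr_R(h_{X,J})$. This is a natural endomorphism of the identity functor, and $z_X$ factors through $X\otimes J\otimes J^*$. When $J$ is linked we choose $L$ so that $z_J$ is invertible. The same diagram defines $h$ and $z$ in any balanced category which receives a balanced functor from $\cat$.

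\begin{lemma}\label{L:semisimple}
Let $z$ be a natural endomorphism of the identity functor of a tensor category, such that every $z_X$ factors through a projective object. If $z_Y$ is invertible, then $Y$ is semisimple and projective.
\end{lemma}

\begin{proof}
For every subquotient $S$ of $Y$ the morphism $z_S$ is invertible. Hence $S$ is a retract of a projective object.
\end{proof}

\section{The tensor category of an indecomposable object}\label{S:cell}

In this section we make a given indecomposable object projective by passing to a quotient category and then to an abelian envelope.

\subsection{Splitting morphisms}

\begin{lemma}\label{L:split}
Let $\cat$ have moderate growth, and let $J$ be an object such that every nonzero tensor ideal contains $\Id_J$. Then $\Id_J\otimes f$ is split for every morphism $f$.
\end{lemma}

\begin{proof}
Let $f:X\to Y$. Consider the morphisms $\phi:Z\to Z'$ for which
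\begin{equation}\label{E:regular}
\phi\otimes f=(\Id_{Z'}\otimes f)\,g\,(\Id_Z\otimes f)\quad\text{for some }g:Z\otimes Y\to Z'\otimes X.
\end{equation}
They form a tensor ideal, and it suffices to show that this ideal is nonzero.

Let $V_n\subseteq\Hom(X^{\otimes n},Y^{\otimes n})$ be the span of the morphisms $\beta\circ f^{\otimes n}$, where $\beta$ runs over the braids on $n$ strands. Thus $V_0=k$. For $1\le i\le n$ choose a braid $\gamma_i$ which takes the last position to position $i$, and consider the map
\[
V_{n-1}^{\oplus n}\to V_n,\qquad(\phi_1,\dotsc,\phi_n)\mapsto\sum_i\gamma_i\circ(\phi_i\otimes f).
\]
If these maps were all injective, then $\dim V_n\geq n!$. This is impossible, since $\dim V_n\leq\dim\End((X\oplus Y)^{\otimes n})$. So for some $n$ the kernel contains an element with some $\phi_j\neq0$, and then
\[
\phi_j\otimes f=-\sum_{i\neq j}\gamma_j^{-1}\gamma_i\circ(\phi_i\otimes f).
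\]
The right side is a linear combination of morphisms $\beta\circ f^{\otimes n}$ in which the strand starting at the last position is different from the strand ending there. Leave the copy of $f$ on the former at the bottom, and slide the copy on the latter to the top. This puts each term in the form \eqref{E:regular}. Hence $\phi_j$ lies in the ideal.
\end{proof}

\subsection{The abelian envelope}

\begin{proposition}\label{P:envelope}
Let $\cat$ and $J\neq0$ be as in Lemma~\ref{L:split}. There are a tensor category $\cA$ with enough projectives and a faithful braided monoidal functor $F:\cat\to\cA$ which restricts to an equivalence from $\ideal_J$ to the projective objects of $\cA$. For every $X\in\cA$ the length of $X^{\otimes n}$ grows at most exponentially. If $\cat$ is balanced or ribbon, then so are $\cA$ and $F$.
\end{proposition}

\begin{proof}
Given Lemma~\ref{L:split}, this is the construction of \cite{BEO,Co}, which we recall. Put $\cP=\ideal_J$ and $R=J^*\otimes J$. Let $\cA$ be the category of finitely presented linear functors $\cP^{\mathrm{op}}\to\mathrm{Vec}$, with the right exact extension of the tensor product of $\cP$.

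For any functor $M$ and $P\in\cP$ we have $(M\otimes P)(P')=M(P'\otimes P^*)$, so $-\otimes P$ is exact. The map $M\otimes R\to M$ induced by $d_J$ is surjective, so $-\otimes J$ is faithful. If $M$ is the kernel or cokernel of a morphism in $\cP$, then $M\otimes J$ is representable by Lemma~\ref{L:split}. Such a kernel is a quotient of $M\otimes R$, and so is finitely generated. Therefore $\cA$ is abelian, and its projective objects are the objects of $\cP$.

The tensor product of $\cA$ is exact, as one checks after tensoring with $J$. In the same way $F(X)=\Hom_\cat(-,X)$ lies in $\cA$, the object $F(\unit)$ is a unit, and $F$ is monoidal. The kernel of $F$ does not contain $\Id_J$, so it is zero. By exactness, the cokernel of a morphism $f$ in $\cP$ has a dual, namely the kernel of $f^*$. So $\cA$ is rigid.

To see that the unit is simple, let $f:P\to\unit$ be nonzero with $P\in\cP$. The morphisms $g:X\to Y$ of $\cat$ for which $d_Y(\Id\otimes g)$ factors through $f$ form a nonzero tensor ideal. Hence $d_J$ factors through $f$, and $f$ is an epimorphism in $\cA$.

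A strictly increasing chain of subobjects of $X$ gives a strictly increasing chain of direct summands of $X\otimes J$. So the length of $X$ is at most $\dim\End(X\otimes J)$. Taking $X=P^{\otimes n}$ gives the statement on growth.

Finally, a natural transformation between right exact functors on $\cA$ may be defined on $\cP$, and identities between such transformations may be checked on $\cP$. This extends the braiding and the twist.
\end{proof}

Now let $\cD$ be any category of moderate growth and let $J\in\cD$ be indecomposable. Since $\End_\cD(J)$ is local, there is a largest tensor ideal $\cN$ which does not contain $\Id_J$. Every nonzero tensor ideal of $\cD/\cN$ contains $\Id_J$.

\begin{definition}
We write $\cA(\cD,J)$ for the category obtained by applying Proposition~\ref{P:envelope} to $\cD/\cN$ and $J$, and $F:\cD\to\cA(\cD,J)$ for the resulting functor. We continue to write $J$ for $F(J)$.
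\end{definition}

The functor $F$ need not be exact when $\cD$ is abelian. However, all projective objects of $\cA(\cD,J)$, and all morphisms between them, come from $\cD$.

\section{Transparent objects}\label{S:transparent}

Let $\cA=\cA(\cD,J)$, and let $\cE$ be its full subcategory of transparent objects. It is a symmetric tensor category, closed under subquotients, in which lengths of tensor powers grow at most exponentially. By Deligne's theorem \cite{De} we may identify
\[
\cE=\Rep(G,\sigma).
\]
Here $G$ is an affine supergroup scheme, $\sigma\in G(k)$ is an element with $\sigma^2=1$ which induces the parity automorphism of $G$, and $\Rep(G,\sigma)$ consists of the finite dimensional representations on which $\sigma$ acts by parity. We write $X_\cE$ for the largest transparent quotient of $X\in\cA$. In this section we show that $\cE$ is semisimple when $J$ is linked.

\subsection{De-equivariantization}\label{SS:deeq}
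Let $\Gamma\subseteq G(k)$ be a finite abelian subgroup containing $\sigma$. Then $A=\mathcal{O}(G)^\Gamma$, the algebra of invariants under right translation, is a commutative algebra in the ind-completion of $\cE$. Let $\cat_\Gamma$ be the idempotent completion of the braided category of free $A$-modules $X\otimes A$ with $X\in\cA$. We denote such a module simply by $X$, so that
\[
\Hom_{\cat_\Gamma}(X,Y)=\Hom(X,Y\otimes A).
\]
By Frobenius reciprocity, $\Hom_{\cat_\Gamma}(E,E')=\Hom_\Gamma(E,E')$ for $E,E'\in\cE$. Thus in $\cat_\Gamma$ every $E\in\cE$ decomposes into invertible transparent objects $\chi$, indexed by the characters of $\Gamma$, and $c_{\chi,\chi}=\chi(\sigma)$. More generally,
\begin{equation}\label{E:hom}
\Hom_{\cat_\Gamma}(X,Y\otimes\chi)=\Hom_\Gamma\bigl((Y^*\otimes X)_\cE,\chi\bigr).
\end{equation}

\begin{lemma}
The category $\cat_\Gamma$ and the object $J$ satisfy the hypotheses of Lemma~\ref{L:split}.
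\end{lemma}

\begin{proof}
For a representation $E$ of an affine supergroup scheme, the $m$th root of the number of indecomposable summands of $E^{\otimes m}$ tends to $\dim_kE$ \cite{COT}. Choose a constant $a$ such that $(X^*\otimes X)^{\otimes n}$ has length at most $a^n$ for all $n$, and let $E_n$ be its largest transparent quotient. Then $E_n^{\otimes m}$ has length at most $a^{nm}$, so $\dim_kE_n\leq a^n$. By \eqref{E:hom}, $\cat_\Gamma$ has moderate growth.

By duality, a nonzero tensor ideal contains a nonzero morphism $f:X\to\unit$ with $X\in\cA$. It factors as $X\to X_\cE\to\unit$. The first map is an epimorphism in $\cA$, so it has a section after tensoring with the projective object $J$. The second has a section because $\Gamma$ is finite. Hence $\Id_J$ factors through $f\otimes\Id_J$.
\end{proof}

Let $\cM_\Gamma$ be the tensor category which Proposition~\ref{P:envelope} attaches to $\cat_\Gamma$ and $J$, and let $\Phi:\cA\to\cM_\Gamma$ be the resulting braided functor. Short exact sequences in $\cA$ split after tensoring with $J$, so $\Phi$ is exact. Every object of $\cM_\Gamma$ is a quotient of some $\Phi(X)$.

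\begin{lemma}\label{L:center}
Every transparent object of $\cM_\Gamma$ is a direct sum of the objects $\chi$.
\end{lemma}

\begin{proof}
The kernel of $X\to X_\cE$ is the sum of the images of the morphisms $X\otimes Y\otimes Y^*\to X$ adjoint to $c_{Y,X}c_{X,Y}-\Id$. Since $\Phi$ is exact and braided, every transparent quotient of $\Phi(X)$ is a quotient of $\Phi(X_\cE)$.
\end{proof}

\subsection{Linked objects}

\begin{proposition}\label{P:semisimple}
Let $\cD$ be a balanced category of moderate growth, let $\cat\subseteq\cD$ be a full ribbon subcategory, and let $J$ be a linked object of $\cat$. Then $J$ is simple in $\cA=\cA(\cD,J)$, and $\cE$ is semisimple.
\end{proposition}

\begin{proof}
Take $h$ and $z$ as in Section~\ref{SS:cut}. By Lemma~\ref{L:semisimple}, $J$ is semisimple in $\cA$. Its endomorphism algebra is local, so it is simple. In particular, $\theta_J$ is a scalar in $\cA$.

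The object $T=(J^*\otimes J)_\cE$ is nonzero, and it is projective in $\cE$. It suffices to prove that $\sdim T\neq0$, for then $\unit$ is a retract of $T\otimes T^*$ and is projective in $\cE$. This is clear if $\sigma=1$. Otherwise let $\Gamma=\{1,\sigma\}$, and let $\Pi\in\cM_\Gamma$ correspond to the nontrivial character.

The category $\cM_\Gamma$ need not be balanced, so we adjust $h$ and $z$ before passing to it. A strand colored by a transparent object $E$ can be pulled off the rest of a diagram. It then evaluates to a product of curls, each of which is $\theta_E^{\pm1}$. Hence there are integers $w$ and $w'$ such that, after reordering the factors,
\[
h_{X\otimes E,\,Y\otimes E'}=h_{X,Y}\otimes\theta_E^w\otimes\theta_{E'}^{w'}\qquad(E,E'\in\cE).
\]
The family $h'_{X,Y}=h_{X,Y}(\theta_X^{-w}\otimes\theta_Y^{-w'})$ then satisfies $h'_{X\otimes E,Y\otimes E'}=h'_{X,Y}\otimes\Id$. It is therefore natural with respect to the morphisms of $\cat_\Gamma$, and so it extends to $\cM_\Gamma$. There we define
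\[
z^Y_X=(\Id_X\otimes d_Yc_{Y,Y^*})(h'_{X,Y}\otimes\Id_{Y^*})(\Id_X\otimes b_Y).
\]
This is natural in $X$ and depends only on the isomorphism class of $Y$. Since $c_{\Pi,\Pi}=-1$, we have $z^{Y\otimes\Pi}=-z^Y$. Since $\theta_J$ is a scalar, $z^{\Phi J}_{\Phi J}$ is a nonzero multiple of $\Phi(z_J)$, and so it is invertible. It follows that $\Phi J\not\cong\Phi J\otimes\Pi$. It also follows, by Lemma~\ref{L:semisimple}, that $\Phi J$ is semisimple.

Let $m_S$ be the multiplicity of the simple object $S$ in $\Phi J$. By \eqref{E:hom},
\[
\sdim T=\dim\End(\Phi J)-\dim\Hom(\Phi J,\Phi J\otimes\Pi)=\frac12\sum_S(m_S-m_{S\otimes\Pi})^2>0.\qedhere
\]
\end{proof}

\section{Integrals and unimodularity}\label{S:integrals}

Throughout this section $\cD$ is a finite tensor category, $J\in\cD$ is indecomposable, and $\cA=\cA(\cD,J)$. The category $\cA$ need not be finite, but it inherits a Hopf algebra from $\cD$. We use this Hopf algebra to show that $\cA$ is unimodular when $\cD$ is nondegenerate and $\cE$ is semisimple.

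\subsection{Hopf algebras in a braided tensor category}
Let $N$ be a Hopf algebra in $\cA$, with structure maps $m,\eta,\Delta,\varepsilon,S$ and augmentation ideal $N^+$. We use the following facts from \cite{Ly,BKLT,Ta}.
\begin{enumerate}
\item[(I1)] The functor $X\mapsto X\otimes N$ is an equivalence from $\cA$ to the category of right Hopf modules over $N$.
\item[(I2)] The largest subobject $\Int(N)\subseteq N$ with $\Int(N)\cdot N^+=0$ is invertible. The only subcoalgebra of $N$ which contains it is $N$.
\item[(I3)] There is a morphism $\lambda_N:N\to\Int(N)$ which restricts to the identity on $\Int(N)$ and satisfies $(\Id\otimes\lambda_N)\Delta=\eta\otimes\lambda_N$. The pairing $\lambda_N\circ m$ is nondegenerate. Passing to the dual Hopf algebra inverts $\Int(N)$.
\end{enumerate}

\begin{lemma}\label{L:int}
Let $N'\subseteq N$ be a Hopf subalgebra with $N'^+N=NN'^+$, and let $Q=N/N'^+N$. Then multiplication induces a monomorphism $\Int(N')\otimes Q\to N$, and
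\[
\Int(N)\cong\Int(N')\otimes\Int(Q).
\]
\end{lemma}

\begin{proof}
The multiplication $\Int(N')\otimes N\to N$ vanishes on $\Int(N')\otimes N'^+N$, so it induces a nonzero map $\mu:\Int(N')\otimes Q\to N$. This map is right $N$-linear. It is also right $Q$-colinear, because $Q$ coacts trivially on $N'$. Its kernel is therefore a proper Hopf submodule of $\Int(N')\otimes Q$, and it vanishes by (I1). The image of $\Int(N')\otimes\Int(Q)$ is then a nonzero subobject of $N$ annihilated by $N^+$.
\end{proof}

\subsection{The coend}
Let $\bL=\int^{X\in\cD}X^*\otimes X$ be Lyubashenko's Hopf algebra \cite{Ly}, with dinatural maps $i_X:X^*\otimes X\to\bL$. We use the conventions of \cite[\S3.1]{Sh1}, so that
\[
m(i_X\otimes i_Y)=i_{X\otimes Y}(c_{X^*\otimes X,Y^*}\otimes\Id_Y).
\]
It has the following standard properties; see \cite{Ly}, \cite[\S8]{BV} and \cite[\S3]{Sh1}.
\begin{enumerate}
\item[(L1)] The maps $\rho_X=(\Id_X\otimes i_X)(b_X\otimes\Id_X)$ are natural right coactions, and $X\mapsto(X,\rho_X)$ is a monoidal functor. The coaction $\rho_\bL$ is the adjoint coaction.
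\item[(L2)] There is a Hopf pairing $\omega:\bL\otimes\bL\to\unit$ with
\[
\omega(i_X\otimes i_Y)=(d_X\otimes d_Y)(\Id\otimes c_{Y^*,X}c_{X,Y^*}\otimes\Id).
\]
It satisfies $\omega\circ c_{\bL,\bL}^{\pm1}\circ(S\otimes S)=\omega$, where the sign depends on conventions and will not matter.
\item[(L3)] There is a natural isomorphism $s_Y:\bL\otimes Y\to Y\otimes\bL$ with
\[
s_Y(i_X\otimes\Id_Y)=(\Id_Y\otimes i_X)(c_{Y,X^*}^{-1}\otimes\Id_X)(\Id_{X^*}\otimes c_{X,Y}),
\]
and $m\circ s_\bL=m$. The last identity is the dinaturality of $i$ applied to the braiding.
\end{enumerate}
The category $\cD$ is called \emph{nondegenerate} if $\omega$ is. In that case $\cD$ is factorizable \cite[Theorem 1.1]{Sh1}, hence unimodular \cite{ENO}, and so $\Int(\bL)\cong\unit$ \cite{Sh2}. The Drinfeld center of a finite tensor category is nondegenerate \cite{ENO,Sh1}.

Set $H=F(\bL)$, a Hopf algebra in $\cA$. The natural transformations $\rho$ and $s$ extend from the projective objects to all of $\cA$. In particular we have maps $i_X:X^*\otimes X\to H$ for all $X\in\cA$, and (L1)--(L3) hold for $H$.

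Since $F$ is not exact, the images of the maps $i_X$ need not span $H$. Their sum is a Hopf subalgebra
\[
H_0\subseteq H,
\]
and every $\rho_X$ takes values in $X\otimes H_0$. Let $X^{\mathrm{co}}\subseteq X$ be the largest subobject on which $\rho_X$ is trivial. It is transparent by (L2). We write $Y_{\mathrm{triv}}$ for an object $Y$ with the trivial coaction.

\begin{lemma}\label{L:embed}
There is an object $X_0\in\cA$ such that every $H_0$-comodule in $\cA$ embeds in $Y_{\mathrm{triv}}\otimes(X_0,\rho_{X_0})$ for some $Y\in\cA$.
\end{lemma}

\begin{proof}
A comodule $M$ embeds in $M_{\mathrm{triv}}\otimes H_0$, so it suffices to embed $H_0$. As $H$ has finite length, $H_0$ is the image of a single map $i_X$. This is an epimorphism of comodules $(X^*)_{\mathrm{triv}}\otimes X\to H_0$. Taking duals of comodules, we find that the dual of $H_0$ embeds in the tensor product of $X_0=X^*$ with a trivial comodule. The pairing $\lambda_{H_0}\circ m$ is colinear and nondegenerate, so $H_0$ is isomorphic to its dual up to a trivial invertible comodule. Trivial comodules can be moved to the left using the braiding.
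\end{proof}

\begin{lemma}\label{L:phi}
Let $N\subseteq H_0$ be a Hopf subalgebra. For those $X\in\cA$ whose coaction takes values in $X\otimes N$, put
\[
\varphi_X=(\Id_X\otimes\lambda_N)\rho_X:X\to X\otimes\Int(N).
\]
Then $\varphi$ is natural, the image of $\varphi_X$ lies in $X^{\mathrm{co}}\otimes\Int(N)$, and $\varphi_X\neq0$ for some such $X$.
\end{lemma}

\begin{proof}
The first two claims follow from naturality of $\rho$, coassociativity and (I3). For the third, embed the comodule $N$ in $Y_{\mathrm{triv}}\otimes X_0$. It lands in $Y_{\mathrm{triv}}\otimes X$, where $X=\rho_{X_0}^{-1}(X_0\otimes N)$. By naturality of $\rho$, the coaction of $X$ takes values in $X\otimes N$. The restriction of $\Id_Y\otimes\varphi_X$ to $N$ is $(\Id\otimes\lambda_N)\Delta=\eta\otimes\lambda_N$, which is nonzero.
\end{proof}

\subsection{The injective hull of the unit}

\begin{proposition}\label{P:top}
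If $\cE$ is semisimple, then $\Int(H_0)$ is a quotient of the injective hull $W$ of $\unit$ in $\cA$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:phi} with $N=H_0$. By naturality, $\varphi_P\neq0$ for some indecomposable projective object $P$. Then $E=P^{\mathrm{co}}$ is nonzero. It is transparent, hence semisimple, and so it is the socle of $P$. Thus $P$ is the injective hull of $E$, and is a retract of $E\otimes W$.

The coaction on $E$ is trivial, so $\varphi_{E\otimes W}=\Id_E\otimes\varphi_W$. Therefore $\varphi_W\neq0$. As $W^{\mathrm{co}}$ is semisimple, it equals $\unit$. Hence the image of $\varphi_W$ is isomorphic to $\Int(H_0)$.
\end{proof}

\subsection{The object of integrals}
We first treat the case to which the computation will be reduced.

\begin{lemma}\label{L:symplectic}
Let $N$ be a commutative and cocommutative Hopf algebra in $\cE$ with a nondegenerate symmetric Hopf pairing $\omega$. Then $\Int(N)\cong\unit$.
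\end{lemma}

\begin{proof}
Forget the action of $G$. By Kostant's structure theorem, $N\cong k[B]\otimes\Lambda(V)$ as a Hopf superalgebra. Here $B$ is the finite group of grouplike elements, and the space $V$ of primitive elements is purely odd because $N$ is finite dimensional.

For $x\in V$ the functional $\omega(x,-)$ is an $\varepsilon$-derivation, and it vanishes on $B$ by parity. So it is determined by its restriction to $V$. Thus $\omega$ is nondegenerate on $V$. As $V$ is odd, this restriction is an ordinary symplectic form.

Now $\Int(N)$ is the line $\bigl(\sum_{g\in B}g\bigr)\otimes\Lambda^{\mathrm{top}}(V)$. It is even since $\dim V$ is even. The even subgroup of $G$ permutes $B$ and acts on $V$ through $\mathrm{Sp}(V)$, so it acts trivially on this line. The odd part of the Lie superalgebra acts by zero on any one dimensional representation. So $G$ acts trivially.
\end{proof}

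\begin{theorem}\label{T:unimodular}
If $\cD$ is nondegenerate and $\cE$ is semisimple, then $\cA$ is unimodular.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:top} it suffices to show that $\Int(H_0)\cong\unit$. The pairing $\omega$ on $H$ is nondegenerate, since $F$ preserves isomorphisms. The integral $\unit\to\bL$ is a split monomorphism by (I3), so its image under $F$ is nonzero. Hence $\Int(H)\cong\unit$.

\smallskip\noindent\emph{Step 1: the quotient by $H_0$.}
By (L3) we have $H\cdot Y=Y\cdot H$ for every subobject $Y\subseteq H$. So there is a quotient Hopf algebra $\pi:H\to Q=H/H_0^+H$, and Lemma~\ref{L:int} gives
\[
\Int(H_0)\cong\Int(Q)^{-1}.
\]
Compose the identity $m\circ s_H=m$ with $i_X\otimes\Id_H$ and with $\pi$. Since $\pi\circ i_X=\eta\circ d_X$, we get
\[
(\Id_Q\otimes d_X)(c_{Q,X^*}^{-1}\otimes\Id_X)(\Id_{X^*}\otimes c_{X,Q})=d_X\otimes\Id_Q .
\]
This says that $c_{X,Q}=c_{Q,X}^{-1}$. So $Q$ lies in $\cE$. By (L1) the adjoint coaction of $H$ takes values in $H\otimes H_0$. Hence the adjoint coaction of $Q$ is trivial, and $Q$ is cocommutative.

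\smallskip\noindent\emph{Step 2: the dual of $Q$.}
Let $C\subseteq H$ be the largest subobject such that $\omega$ vanishes on $(\ker\pi)\otimes C$. It is a Hopf subalgebra, and $\omega$ induces a perfect pairing $Q\otimes C\to\unit$. Thus $C$ is a commutative Hopf algebra in $\cE$, and
\[
\Int(C)\cong\Int(Q)^{-1}\cong\Int(H_0).
\]
On $C$ the braiding is symmetric and $S^2=\Id$, so $\omega(S\otimes S)=\omega$ there. By (L2), the restriction of $\omega$ to $C$ is symmetric. Its radical is $C\cap\ker\pi$. Therefore $\overline C=\pi(C)$ carries a nondegenerate symmetric Hopf pairing. It is commutative as a quotient of $C$, and cocommutative as a Hopf subalgebra of $Q$. By Lemma~\ref{L:symplectic}, $\Int(\overline C)\cong\unit$.

The adjoint coaction of $C$ becomes trivial after applying $\pi$ to its second factor. This means that $\operatorname{Spec}\overline C$ is a central subgroup of the finite supergroup scheme $\operatorname{Spec}C$. Let $N\subseteq C$ be the Hopf subalgebra of functions on the quotient. It is the subobject of $\overline C$-coinvariants, so it is stable under $G$, and $C/N^+C=\overline C$. By Lemma~\ref{L:int},
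\begin{equation}\label{E:reduce}
\Int(H_0)\cong\Int(C)\cong\Int(N).
\end{equation}

\smallskip\noindent\emph{Step 3: $N$ is contained in $H_0$.}
As $N$ is transparent, $s_N$ agrees with the braiding on $H_0\otimes N$. So $H_0$ and $N$ commute by (L3). Consequently $H_1=H_0N$ is a Hopf subalgebra with $H_0^+H_1=H_1H_0^+$. Let $Q_1=H_1/H_0^+H_1$.

The monomorphism $\Int(H_0)\otimes Q_1\to H_1\subseteq H$ of Lemma~\ref{L:int} factors through $\Int(H_0)\otimes Q$. Hence $Q_1\to Q$ is a monomorphism. But $\pi$ is trivial on both $H_0$ and $N$, so $Q_1=\unit$. Thus $H_1^+=H_0^+H_1$, and $\Int(H_1)=\Int(H_0)$ is contained in $H_0$. By (I2), $H_1=H_0$.

\smallskip\noindent\emph{Step 4: the integrals of $N$.}
By Step 3 we may apply Lemma~\ref{L:phi} to $N$. It provides an object $X$ whose coaction takes values in $X\otimes N$ and for which $\varphi_X\neq0$. The pairing $\omega$ equals $\varepsilon\otimes\varepsilon$ on $H_0\otimes C$. Since the image of $i_X$ lies in $N\subseteq C$, (L2) shows that $X$ is transparent.

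So $X$ is semisimple, and we may assume that it is simple. As $X^{\mathrm{co}}\neq0$, the coaction on $X$ is trivial, and $\varphi_X=\Id_X\otimes\lambda_N\eta$. Thus $\lambda_N\eta:\unit\to\Int(N)$ is nonzero, and hence an isomorphism. Together with \eqref{E:reduce} this proves the theorem.
\end{proof}

\section{Ambidextrous objects and modified dimensions}\label{S:proofs}

We can now prove the theorems stated in the introduction.

\subsection{Link invariants}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $J$ is linked. Let $\cD=\cZ(\cat)$ be the Drinfeld center, with the pivotal structure induced from $\cat$. It is finite, balanced and nondegenerate, and the braiding embeds $\cat$ in it as a full ribbon subcategory.

Let $\cA=\cA(\cD,J)$. By Proposition~\ref{P:semisimple}, $J$ is simple in $\cA$ and $\cE$ is semisimple. By Theorem~\ref{T:unimodular}, $\cA$ is unimodular. So by Theorem~\ref{T:GKP} its projective objects carry a nonzero trace $\mt'$. They form the ideal generated by $J$, and $\End_\cA(J)=k$. Hence $\mt'_J(\Id_J)\neq0$ by \eqref{E:determined}, and we normalize this value to be $1$.

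The functor $F:\cat\to\cA$ is pivotal and sends $\ideal_J$ to projective objects. Thus $\mt_V(f)=\mt'_{F(V)}(F(f))$ defines a trace on $\ideal_J$. For $f\in\End_\cat(J)$ we have $F(f)=\langle f\rangle\Id_J$, so $\mt_J=\langle\;\rangle$. By Section~\ref{SS:traces}, $J$ is ambidextrous. This proves (1).

For (2), let $K\neq K'$ be components colored by $J$. If $J$ is not linked, then $v(L,K)=0=v(L,K')$. If $J$ is linked, then the two values agree by (1) and \eqref{E:two}.
\end{proof}

\subsection{The modified dimension on a block}

\begin{proof}[Proof of Theorem~\ref{T:block}]
A natural endomorphism of the identity functor has a single eigenvalue on each block. Take $h$ and $z$ as in Section~\ref{SS:cut}, and put $z'_Y=\tr_L(h_{J,Y})$. By Theorem~\ref{T:main}, both $z$ and $z'$ have the eigenvalue $v=v(L,K)\neq0$ on $\cB$. Every $Y\in\cB$ is then a retract of $Y\otimes J\otimes J^*$, so $\cB\subseteq\ideal_J$.

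Now let $F:\cat\to\cA(\cat,J)$, with kernel $\cN$. Every endomorphism of $J$ in $\cN$ is nilpotent, so $\mt$ vanishes on $\cN$ by \eqref{E:determined}. For $Y\in\cB$ the object $F(Y)$ is semisimple by Lemma~\ref{L:semisimple}. A natural endomorphism of the identity is diagonalizable on a semisimple object, so $F(z'_Y)=v\Id$. Therefore
\begin{equation}\label{E:dimformula}
v\,\md_J(Y)=\mt_Y(z'_Y)=\mt_{J\otimes Y}(h_{J,Y})=\langle\tr_Rh_{J,Y}\rangle .
\end{equation}
Since $h$ is natural, the right side depends linearly on the internal character $\unit\to Y^*\otimes Y\to\bL$ of $Y$. Internal characters are additive on short exact sequences \cite{Sh3}. This proves (1).

Let $Y\in\cB$ be indecomposable. By \eqref{E:dimformula}, the natural endomorphism $\tr_R(h_{-,Y})$ has the eigenvalue $v\,\md_J(Y)$ on $\cB$. If $\md_J(Y)\neq0$, it follows that $\langle\tr_Rh_{Y,Y}\rangle\neq0$, and so $Y$ is linked. If $Y$ is linked, then (1) applied to $Y$ gives $J\in\ideal_Y$, and so $\ideal_Y=\ideal_J$.

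Finally, suppose that $\ideal_Y=\ideal_J$. Then $F(Y)$ is nonzero and semisimple with local endomorphism algebra, so it is simple. Hence $\mt_Y=\md_J(Y)\langle\;\rangle$. As $\mt$ is nonzero and is determined by $\mt_Y$, we get $\md_J(Y)\neq0$. This proves (2).

Since $\md_J(J)=1$, some composition factor of $J$ has nonzero modified dimension by (1). It generates $\ideal_J$ by (2), and it is ambidextrous by Theorem~\ref{T:main}.
\end{proof}

\subsection{Categories of moderate growth}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
Let $\cA=\cA(\cat,J)$, a ribbon tensor category. On $\cE$ the twist is a monoidal automorphism of the identity functor with square $1$. It is therefore given by a central element $\tau\in G(k)$ with $\tau^2=1$. Let $\Gamma$ be generated by $\sigma$ and $\tau$, so that $|\Gamma|\leq4$.

The twist of $A=\mathcal{O}(G)^\Gamma$ is trivial. Hence $\cat_\Gamma$ and $\cM=\cM_\Gamma$ are ribbon, with $\theta_\chi=\chi(\tau)$, and $\Psi=\Phi F$ is a ribbon functor. Statement (1) is Lemma~\ref{L:center}. The object $\Psi(J)$ is nonzero by construction, and it is semisimple and projective by Lemma~\ref{L:semisimple}.

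We next show that $\cM$ is unimodular. By \cite{SS} there is an invertible object $D$ such that the injective hull of any simple object $X$ has top $D\otimes X^{**}\cong D\otimes X$. In particular $D\otimes X\cong X$ when $X$ is simple and projective, and so
\begin{equation}\label{E:fixed}
D\otimes\Psi(J)\cong\Psi(J).
\end{equation}
All powers of $D$ then embed in $\Psi(J)\otimes\Psi(J)^*$, so $D$ has finite order.

The twist has a single eigenvalue on each indecomposable injective object. Thus $\theta_D=1$, and $\theta_{D\otimes X}$ and $\theta_X$ are the same scalar for every simple $X$. So the double braiding with $D$ is trivial on simple objects, and unipotent on all objects. It also has finite order, so it is trivial. Hence $D$ is transparent, and $D=\chi$ for a character with $\chi(\tau)=1$.

If $\chi$ were nontrivial, then $\chi(\sigma)=-1$ and $D$ would have dimension $-1$. Tensoring the color of a closed component by $D$ would then change the sign of any tangle. By \eqref{E:fixed} this would give $z_{\Psi(J)}=-z_{\Psi(J)}$, whereas $z_{\Psi(J)}$ is invertible. So $D\cong\unit$, and $\cM$ is unimodular.

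By Theorem~\ref{T:GKP} the projective objects of $\cM$ carry a nonzero trace $\mt$. A simple projective object $P$ generates this ideal, so $\mt_P(\Id_P)\neq0$ by \eqref{E:determined}, and $P$ is ambidextrous. This proves (2).

Suppose finally that $\cat$ is finite, and apply Lemma~\ref{L:embed} with $\cD=\cat$. A simple object $M\in\cA$, with its coaction $\rho_M$, embeds in some $Y_{\mathrm{triv}}\otimes X_0$. By duality there is a nonzero colinear map $M\otimes X_0^*\to Y_{\mathrm{triv}}$. Its image $E$ has trivial coaction $\rho_E$, so it is transparent, and $M$ embeds in $E\otimes X_0$. Hence every composition factor of $\Phi(M)$ is a composition factor of $\chi\otimes\Phi(X_0)$ for some character $\chi$ of $\Gamma$. Every simple object of $\cM$ occurs in some $\Phi(M)$, so there are only finitely many of them. This proves (3).
\end{proof}

Let $P$ be a simple summand of $\Psi(J)$. Given a colored link $L$ with a component $K$ colored by $J$, let $L_P$ be obtained by coloring $K$ by $P$ and applying $\Psi$ to the other colors. Since $J$ is simple in $\cA$, the morphism $\Psi(T_{L,K})$ is the scalar $v(L,K)$. By naturality in the color of $K$, we conclude that
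\begin{equation}\label{E:value}
v(L,K)=\frac{\mt_P(T_{L_P,K})}{\mt_P(\Id_P)}.
\end{equation}
The numerator is the re-normalized invariant of $L_P$ defined by the modified trace on the projective objects of $\cM$.

\end{document}
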